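\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Laguerre and Jacobi Warren processes for all $\beta > 0$}
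\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Hermite, Laguerre, and Jacobi Warren processes for every $\beta > 0$. Their defining equations have a solution, unique in law, from every point of the closed Gelfand-Tsetlin cone. The solution is strong from every point when $\beta \leq 2$, and from every point off the hard edges when $\beta > 2$. From Gibbs initial conditions, each level evolves as a Dyson, $\beta$-Laguerre, or $\beta$-Jacobi process and the Gibbs property is preserved. This extends results of Sun and Assiotis-O'Connell-Warren for $\beta = 2$, and of Gorin-Shkolnikov and Budway-Shkolnikov for the Hermite case with $\beta > 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper carries the Laguerre and Jacobi Warren processes from $\beta = 2$ to every $\beta > 0$. These are diffusions on interlacing arrays whose individual levels evolve as eigenvalue processes from random matrix theory. We prove that their equations are well posed from every initial array, however degenerate, and that from Gibbs initial conditions they couple the $\beta$-Laguerre and $\beta$-Jacobi processes of different dimensions. The same proofs apply to multilevel Dyson Brownian motion, for which well-posedness was known only for $\beta \geq 2$.

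\subsection{The Warren process and its extensions}

In \cite{War}, Warren coupled the $\beta = 2$ Dyson Brownian motions of all dimensions by letting Brownian particles on each level of a Gelfand-Tsetlin pattern reflect off the level below. Sun \cite{Sun} and, independently, Assiotis-O'Connell-Warren \cite{AOW} replaced the Brownian motions by squared Bessel and Jacobi diffusions. The main theorems of \cite{Sun} state that the resulting equations have a unique strong solution from Gibbs initial conditions, that the Gibbs property is preserved, and that each level is the eigenvalues process of \cite{KO} or \cite{Dou}. Sarantsev's appendix to \cite{Sun} extends strong solvability to initial arrays which interlace strictly.

For other values of $\beta$, most of what is known concerns the Hermite case. Gorin-Shkolnikov \cite{GS} obtained multilevel processes as subsequential limits of Markov chains built from Jack polynomials. They found the limiting SDE for $\beta \geq 4$ and showed that it is weakly well posed from the interior of the cone for $\beta > 2$. They also asked for an extension to all $\beta > 0$, and pointed out that for $\beta < 2$ the process should not be a semimartingale. Budway-Shkolnikov \cite{BS} constructed solutions from Gibbs initial conditions for all $\beta > 2$, identified their levels, and proved uniqueness in law among solutions with the expected Gibbs marginals.

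The single-level semigroups were shown to be intertwined by Ramanan-Shkolnikov \cite{RS} in the Hermite case for $\beta > 0$, and by Assiotis \cite{Ass} in the Laguerre and Jacobi cases for $\beta \geq 1$. Assiotis conjectured that his intertwinings are realized by an interlacing diffusion, noting that for certain parameters its construction reduces to \cite{GS}. The construction of Laguerre and Jacobi multilevel processes is also raised in \cite{BS}.

\subsection{Statement of the main results}

Fix $\beta = 2\theta > 0$ and a number of levels $m \geq 1$. We treat three cases together.
\[
\begin{array}{l|c|c|c|l}
 & I & a(x) & \gamma_n(x) & \text{parameters} \\ \hline
\text{Hermite} & \RR & 1/2 & 0 & \\
\text{Laguerre} & [0, \infty) & 2x & \beta(p - n + 1) & p \in (m - 1, \infty) \cup \{1, \ldots, m - 1\} \\
\text{Jacobi} & [0, 1] & 2x(1 - x) & \beta\big((p - n + 1)(1 - x) - (q - n + 1)x\big) & p, q \in (m - 1, \infty)
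\end{array}
\]
Set $r_n = (n - p)_+$ in the Laguerre case with $p \in \{1, \ldots, m - 1\}$, and $r_n = 0$ otherwise. Let $\GT_m$ be the set of arrays $z = (z^n_i)_{1 \leq i \leq n \leq m}$ with entries in $I$ such that
\[
z^n_i \leq z^{n - 1}_i \leq z^n_{i + 1}, \qquad z^n_i = 0 \text{ for } i \leq r_n.
\]
Entries with $i \leq r_n$ are \textit{frozen}. The others are \textit{particles} and serve as coordinates on $\GT_m$. A particle $v = (n, i)$ has \textit{barriers} $z_{v^-} = z^{n - 1}_{i - 1}$ and $z_{v^+} = z^{n - 1}_i$, where $z^{n - 1}_0 = \inf I$ and $z^{n - 1}_n = \sup I$. Put
\[
d_v(z) = \min\{z_v - z_{v^-}, z_{v^+} - z_v\},
\]
so that the interior of $\GT_m$ is the set where all $d_v$ are positive. We study the system, indexed by particles $v = (n, i)$,
\begin{equation} \label{eq:sde}
dZ_v = \sqrt{2a(Z_v)}\, dB_v + b_v(Z)\, dt, \qquad b_v(z) = \gamma_n(z_v) + (\beta - 2) a(z_v) \Big(\sum_{j = 1}^{n - 1} \frac{1}{z_v - z^{n - 1}_j} - \sum_{l \neq i} \frac{1}{z_v - z^n_l}\Big).
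\end{equation}
The sums include frozen entries. By interlacing, $b_v$ is smooth on $\{d_v > 0\}$.

\begin{define} \label{def:sol}
A \textit{solution} of (\ref{eq:sde}) is a continuous $\GT_m$-valued process $Z$, adapted to a filtration in which $B = (B_v)$ is a standard Brownian motion, such that the following hold almost surely.
\begin{itemize}
\item[(S1)] For each particle $v$, its equation holds in integrated form on every compact time interval on which $d_v(Z) > 0$.
\item[(S2)] $Z(t)$ lies in the interior of $\GT_m$ for Lebesgue-almost every $t$.
\end{itemize}
\end{define}

\begin{remark}
No form of reflection is prescribed. When two particles on adjacent levels meet away from everything else, their distance behaves like a Bessel process of dimension $\beta/2$. For $\beta < 2$ this is not a semimartingale, so (\ref{eq:sde}) cannot be completed by local time terms. For $\beta = 2$, solutions of the reflected equations of \cite{War, Sun} satisfy (S1), and they satisfy (S2) by the occupation time formula. For $\beta > 2$, the solutions of \cite{GS, BS} also satisfy both conditions. The uniqueness statement below therefore identifies all of these processes with ours.
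\end{remark}

\begin{theorem} \label{thm:wp}
For every $\beta > 0$ and every $z \in \GT_m$, the system (\ref{eq:sde}) has a solution started at $z$, and the law of $(Z, B)$ is unique. The solutions form a Feller process on $\GT_m$, the \textit{$\beta$-Warren process}. Pathwise uniqueness holds, and the solution is strong, under any one of the following conditions:
\begin{itemize}
\item[(i)] $\beta \leq 2$;
\item[(ii)] $\beta(p - m + 1) \geq 1$ and, in the Jacobi case, also $\beta(q - m + 1) \geq 1$;
\item[(iii)] no particle starts at an endpoint of $I$, which is automatic in the Hermite case.
\end{itemize}
\end{theorem}

Let $\WW_n$ be the set of $y \in I^n$ with $y_1 \leq \cdots \leq y_n$ and $y_i = 0$ for $i \leq r_n$. For $y \in \WW_n$, let $\lambda_n(y, \cdot)$ be the law on $\WW_{n - 1}$ of the ordered roots of the polynomial
\begin{equation} \label{eq:roots}
s \mapsto \sum_{i = 1}^n \xi_i \prod_{l \neq i} (s - y_l), \qquad (\xi_1, \ldots, \xi_n) \sim \mathrm{Dirichlet}(\theta, \ldots, \theta).
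\end{equation}
This is the Dixon-Anderson kernel, and it is weakly continuous in $y$. Put $\Lambda(y, dz) = \delta_y(dz^m) \prod_{n = 2}^m \lambda_n(z^n, dz^{n - 1})$. A law on $\GT_m$ is \textit{Gibbs} if it has the form $\nu\Lambda$ for a law $\nu$ on $\WW_m$. The $\beta$-eigenvalues processes and the $\beta$-ensembles $\pi_n$ in the next statement are recalled in Section \ref{sec:single}.

\begin{theorem} \label{thm:gibbs}
Let $\beta > 0$, and start the $\beta$-Warren process from a Gibbs law.
\begin{itemize}
\item[(a)] For each $n \leq m$, the projection $Z^n$ to level $n$ is the $\beta$-eigenvalues process of level $n$.
\item[(b)] Given $(Z^m(s))_{s \leq t}$, the array $Z(t)$ has law $\Lambda(Z^m(t), \cdot)$. In particular, its law is Gibbs.
\item[(c)] Let $\mu = \pi_m \Lambda$. In the Jacobi case, $\mu$ is invariant. If $Z(0) = 0$, then $t^{-1/2} Z(t)$ in the Hermite case and $t^{-1} Z(t)$ in the Laguerre case have law $\mu$.
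\end{itemize}
\end{theorem}

Computing the law of $Z^{n - 1}(t)$ from (a) and from (b) gives the intertwinings of \cite{Ass} without the restriction $\beta \geq 1$.

\begin{corr}
For every $\beta > 0$, the semigroups $Q^n_t$ of the $\beta$-eigenvalues processes satisfy $Q^n_t \lambda_n = \lambda_n Q^{n - 1}_t$.
\end{corr}

\begin{remark}
We do not prove pathwise uniqueness when (i), (ii), and (iii) all fail, as for the Laguerre process with $\beta > 2$ and $p < m - 1$ started at $0$. Existence, uniqueness in law, and Theorem \ref{thm:gibbs} do cover that case. We also do not identify the subsequential limits of \cite{GS} for $\beta < 2$.
\end{remark}

\subsection{Method of proof}

The appendix to \cite{Sun} proves uniqueness by ruling out multiple collisions. We make no attempt to rule them out. Near any configuration, the system is a bounded perturbation of a product of scale invariant systems, one for each cluster of coinciding particles, and we prove uniqueness in law for these by induction on their size. The inductive step concerns only the vertex of a cone. There we follow the Krein-Rutman argument of Bass-Pardoux \cite{BP} and Kwon-Williams \cite{KW}. A condition like (S2) goes back to Varadhan-Williams \cite{VW}, and a similar induction on dimension appears in \cite{TW}.

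Pathwise uniqueness has different reasons on the two sides of $\beta = 2$. For $\beta \leq 2$, the particles on each level interact monotonically, and we adapt the one-dimensional argument which takes the maximum of two solutions \cite[Section IX.3]{RY}. For $\beta > 2$, we show that the interaction on each level is the gradient of a concave function; this plays the role that convexity has for a single level in \cite{CL}.

For Theorem \ref{thm:gibbs}, we use a superposition principle, as Budway-Shkolnikov do. The forward equation is easy to verify for large $\beta$, where the Gibbs density vanishes to high order on the boundary. Our test functions do not depend on $\beta$, so the equation extends to all $\beta > 0$ by analytic continuation.

\subsection{Organization of the paper}

Section \ref{sec:single} recalls the single-level processes and proves a differential identity for the Dixon-Anderson kernel. Section \ref{sec:gibbs} deduces Theorem \ref{thm:gibbs} from Theorem \ref{thm:wp}. Sections \ref{sec:exist}, \ref{sec:unique}, and \ref{sec:path} prove the existence, uniqueness in law, and pathwise uniqueness parts of Theorem \ref{thm:wp}. From Section \ref{sec:gibbs} they use only the definitions of Section \ref{sec:clusters}. Throughout, $C$ denotes a constant which may change from line to line.

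\section{The $\beta$-eigenvalues processes} \label{sec:single}

In this section, we describe the single-level processes and the identity which links consecutive levels. Functions on $\WW_n$ are written in the unfrozen coordinates, and $\Delta$ denotes the absolute value of the Vandermonde determinant in those coordinates.

\subsection{Generators and invariant measures}

Define
\[
A_n = \sum_{i > r_n} \Big[a(y_i) \partial_i^2 + \Big(\gamma_n(y_i) + \beta a(y_i) \sum_{l \neq i} \frac{1}{y_i - y_l}\Big) \partial_i\Big],
\]
where the inner sum includes frozen entries. This operator preserves the space $\cP_n$ of symmetric polynomials and does not raise degrees, so $e^{tA_n}$ is defined on $\cP_n$. The \textit{$\beta$-eigenvalues process of level $n$} started at $y$ is a continuous process $Y$ in $\WW_n$ with $Y(0) = y$ such that $g(Y(t)) - \int_0^t A_n g(Y(s))\, ds$ is a martingale for all $g \in \cP_n$. Solutions of the SDE with generator $A_n$ have this property. We thus recover Dyson Brownian motion and the $\beta$-Laguerre and $\beta$-Jacobi processes of \cite{CL, Dem, JK}.

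Such a process is unique in law by the moment argument of \cite{RS, Ass}. Indeed, its conditional moments are given by $e^{tA_n}$. They determine the conditional laws because $I$ is compact in the Jacobi case, while $\sum y_i^2$ in the Hermite case and $\sum y_i$ in the Laguerre case have the moments of a squared Bessel process. Existence for all parameters will follow from Theorem \ref{thm:gibbs}.

Let $c = 1/2, 1, 0$ in the Hermite, Laguerre, and Jacobi cases, and let $\hA_n = A_n - c \sum_i y_i \partial_i$. Let $\pi_n$ be the probability measure on $\WW_n$ with density proportional to $\Delta(y)^\beta \prod_{i > r_n} w_n(y_i)$, where in the three cases
\[
w_n(y) = e^{-y^2/2}, \qquad y^{\theta(p - n + 1 + 2r_n) - 1} e^{-y/2}, \qquad y^{\theta(p - n + 1) - 1} (1 - y)^{\theta(q - n + 1) - 1}.
\]
We also write $\pi_n$ for the density. Then $\hA_n = \pi_n^{-1} \sum_i \partial_i\, a(y_i) \pi_n\, \partial_i$. The boundary terms in an integration by parts vanish, so $\hA_n$ is symmetric on $\cP_n$ in $L^2(\pi_n)$. Since $\pi_n$ has an exponential moment, $\cP_n$ is dense in $L^2(\pi_n)$.

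\subsection{The Dixon-Anderson kernel}

Let $y$ be in the interior of $\WW_n$ and put $r = r_n$. By the Dixon-Anderson formula \cite[Proposition 4.2.1]{For}, $\lambda_n(y, \cdot)$ has a density on the set of $x$ interlacing with $y$. It is proportional to
\begin{equation} \label{eq:da}
\Delta(x) \Delta(y)^{1 - 2\theta} \prod_{i, j} |y_i - x_j|^{\theta - 1} \times \begin{cases} 1 & r = 0 \\ \prod_j x_j^{\theta r - 1} \prod_i y_i^{1 - \theta(r + 1)} & r \geq 1, \end{cases}
\end{equation}
where products run over particles and the constant does not depend on $y$. We denote the density by $\lambda_n(y, x)$. The Hermite version of the next identity is \cite[Lemma 2.1]{BS}.

\begin{prop} \label{prop:kernel}
For all sufficiently large $\theta$, we have $\hA_n \lambda_n = \hA_{n - 1}^* \lambda_n$ wherever $x$ and $y$ interlace strictly. Here $\hA_n$ acts on $y$, and the formal adjoint $\hA_{n - 1}^*$ acts on $x$.
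\end{prop}
\begin{proof}
Let $\ell = \log \lambda_n$, and let $c_i$ and $c'_j$ be the first order coefficients of $\hA_n$ and $\hA_{n - 1}$. Subscripts $i$ and $j$ on $\ell$ denote derivatives in $y_i$ and $x_j$. The difference of the two sides, divided by $\lambda_n$, is
\[
F = \sum_i \big[a(y_i)(\ell_{ii} + \ell_i^2) + c_i \ell_i\big] - \sum_j \big[a'' + 2a'(x_j) \ell_j + a(x_j)(\ell_{jj} + \ell_j^2) - \partial_j c_j' - c_j' \ell_j\big].
\]
This rational function is symmetric in $x$ and in $y$, and it stays bounded as any one variable tends to infinity. We check that it has no poles.

Along $y_i = y_l$ the coefficient of the double pole is a multiple of $-1 + (1 - 2\theta) + 2\theta = 0$. Along $x_j = x_l$ it is a multiple of $-1 + 1 + 2\theta - 2\theta = 0$. Symmetry excludes simple poles on these diagonals.

Near $h = y_i - x_j = 0$, write $\ell_i = (\theta - 1)/h + U$ and $\ell_j = -(\theta - 1)/h + U'$. The double poles combine to $(\theta - 1)(\theta - 2)(a(y_i) - a(x_j))/h^2$, so $F$ has at most a simple pole, with residue
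\[
(\theta - 1)\big[\theta a' + 2a\,(U + U') + c_i - c_j'\big].
\]
Let $S = \sum_{l \neq i} (y_i - y_l)^{-1} - \sum_{l \neq j} (x_j - x_l)^{-1} + 1_{r \geq 1}/y_i$, with sums over particles. At $h = 0$ we have $U + U' = -\theta S$ and $c_i - c_j' = \gamma_n - \gamma_{n - 1} + 2\theta a S$. The residue vanishes because $\gamma_{n - 1} - \gamma_n = \theta a'$ in all three cases.

If $r \geq 1$, the residue at $y_i = 0$ is $2s(s - 1 + \theta(r + 1))$ with $s = 1 - \theta(r + 1)$, and the residue at $x_j = 0$ is $-2s(s + 1 - \theta r)$ with $s = \theta r - 1$. Both vanish.

Thus $F$ is constant. For large $\theta$, the extension of $\lambda_n$ by zero is $C^2$ and each $c_j' \lambda_n$ is $C^1$. Then $\int \hA_n \lambda_n\, dx = \hA_n 1 = 0$ and $\int \hA_{n - 1}^* \lambda_n\, dx = 0$, so $F = 0$.
\end{proof}

\section{The $\beta$-Warren processes from Gibbs initial conditions} \label{sec:gibbs}

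In this section, we assume Theorem \ref{thm:wp} and prove Theorem \ref{thm:gibbs}.

In the Hermite and Laguerre cases, the map $Z \mapsto (e^{-cs} Z(e^s - 1))_{s \geq 0}$ is a bijection from solutions of (\ref{eq:sde}) to solutions of the same system with $\gamma_n(x)$ replaced by $\gamma_n(x) - cx$. It transforms the martingale problem for $A_n$ into that for $\hA_n$, and $\Lambda$ commutes with dilations. It therefore suffices to prove (a) and (b) for the modified system, which we use throughout this section. In the Jacobi case there is no modification. Let $P_t$ be the semigroup of this system, and let
\[
\hL = \sum_v \big(a(z_v) \partial_v^2 + (b_v(z) - cz_v) \partial_v\big).
\]

\subsection{Clusters} \label{sec:clusters}

Fix $z \in \GT_m$. The particles located at a given endpoint of $I$ form a \textit{wall cluster} of $z$. Join each remaining particle to the barriers that it touches, and call the connected components \textit{bulk clusters}.

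Two consecutive levels form a single alternating chain. Hence particles on the same or consecutive levels which have the same position belong to the same cluster. Every member $v$ of a wall cluster has $d_v(z) = 0$. A bulk cluster has only one particle on its lowest level, since two such particles would have a third between them on the level below. We call this particle the \textit{root}. It is the only member of the cluster with $d_v(z) > 0$.

\subsection{A martingale problem}

Call a smooth function \textit{flat} if, for every $v$, its derivative in $z_v$ vanishes on a neighborhood of $\{d_v = 0\}$ in $\GT_m$. Let $\cD$ be the algebra of restrictions to $\GT_m$ of flat functions whose restriction has compact support. For $f \in \cD$, the function $\hL f$ is continuous and compactly supported. The space $\cD$ does not depend on $\beta$.

\begin{lemma} \label{lem:mp}
We have the following.
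\begin{itemize}
\item[(a)] The algebra $\cD$ is dense in $C_0(\GT_m)$.
\item[(b)] Every solution solves the martingale problem for $(\hL, \cD)$, and $\hL$ satisfies the positive maximum principle.
\item[(c)] Let $Z$ be a c\`adl\`ag solution of this martingale problem in the one-point compactification of $\GT_m$. If each $Z(t)$ has a Lebesgue density on $\GT_m$, then $Z$ is a solution in the sense of Definition \ref{def:sol}.
\end{itemize}
\end{lemma}
\begin{proof}
A smooth function of flat functions is flat. For (a), it therefore suffices to approximate each coordinate $z_v$ uniformly on $\GT_m$ by flat functions of $z_v$ and the lower levels. We induct on the level. Suppose flat functions $f_\pm$ approximate the barriers of $v$ within $\eps$. Choose a smooth $\psi_\eps$ with $0 \leq \psi_\eps(t) \leq t_+$ which vanishes for $t \leq 2\eps$ and equals $t$ for $t \geq 3\eps$. Set
\[
g = f_- + \psi_\eps(z_v - f_-), \qquad f_v = f_+ - \psi_{4\eps}(f_+ - g),
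\]
omitting the corresponding step if a barrier is infinite. Then $f_v$ is flat and $|f_v - z_v| \leq 15\eps$.

For (b), let $f \in \cD$ and $z \in \GT_m$. Given $z' \in \GT_m$ near $z$, move the members of each bulk cluster of $z$ linearly to the position of its root, and move the members of each wall cluster to the endpoint. The path stays in $\GT_m$ and moves only particles with $d_v(z) = 0$, so $f$ is constant along it. Thus, near $z$, the function $f$ is a smooth function of the roots alone, and (S1) and It\^o's formula give the martingale property. The positive maximum principle follows because there is a solution from every point.

For (c), apply the martingale property after time $s$ to the second and fourth powers of $f - f(Z(s))$. This gives $\EE (f(Z(t)) - f(Z(s)))^4 \leq C(t - s)^2$ for $f \in \cD$, so $Z$ is continuous by (a). The assumption on the marginals gives (S2).

Exhaust $\{d_v > 0\}$ by an increasing sequence of relatively open sets $U_j$ with compact closure in $\{d_v > 0\}$, where $U_0 = \emptyset$. By (a) and composition with a smooth step function, there is $\zeta_j \in \cD$ which equals $1$ on $U_j$ and is supported in $\{d_v > 0\}$. Then $z_v \zeta_j \in \cD$. Let $M_{v, j}$ be the martingale associated with this function, and put
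\[
B_v = \sum_j \int 1_{U_j \setminus U_{j - 1}}(Z)\, (2a(Z_v))^{-1/2}\, dM_{v, j}.
\]
The martingales associated with $f, f' \in \cD$ have bracket $\int \sum_w 2a(Z_w) \partial_w f\, \partial_w f'\, dt$. So $B$ is a standard Brownian motion by (S2), and (S1) holds until $Z$ reaches infinity. By Theorem \ref{thm:wp}, applied up to exit times from bounded sets, it never does.
\end{proof}

We will use the following superposition principle.

\begin{theorem}[{\cite[Theorem 4.1]{KS}, with a one-point control space}] \label{thm:super}
Let $E$ be a locally compact separable metric space, let $\cD$ be a dense subalgebra of $C_0(E)$, and let $L: \cD \to C_0(E)$ be a linear operator satisfying the positive maximum principle. Suppose that a measurable family $(\nu_t)_{t \geq 0}$ of probability measures on $E$ satisfies $\nu_t(f) = \nu_0(f) + \int_0^t \nu_s(Lf)\, ds$ for $f \in \cD$. Then the martingale problem for $L$ has a c\`adl\`ag solution in the one-point compactification of $E$ with marginals $\nu_t$.
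\end{theorem}

\subsection{The forward equation}

We view $g \in \cP_m$ as a function on $\GT_m$ through the top level.

\begin{prop} \label{prop:forward}
For every $\beta > 0$, $f \in \cD$, and $g \in \cP_m$, we have $\int (\hL f)\, g\, d\mu = \int f\, (\hA_m g)\, d\mu$.
\end{prop}
\begin{proof}
First let $\theta$ be large. Let $\hL_n$ be the operator for the first $n$ levels, so that $\hL_1 = \hA_1$. By (\ref{eq:sde}) and (\ref{eq:da}),
\[
\hL_n = \hL_{n - 1} + \lambda_n^{-1} \circ \hA_n \circ \lambda_n - \lambda_n^{-1} (\hA_n \lambda_n),
\]
where $\hA_n$ acts on level $n$. Put $\Pi_n = \lambda_2 \cdots \lambda_n$. We claim that $\hL_n^*(\varphi \Pi_n) = (\hA_n^* \varphi) \Pi_n$ in the interior, for every smooth function $\varphi$ of level $n$. By induction, the adjoint of $\hL_{n - 1}$ sends $\varphi \Pi_n$ to $\varphi (\hA_{n - 1}^* \lambda_n) \Pi_{n - 1}$. The adjoint of the other two terms sends it to $(\lambda_n \hA_n^* \varphi - \varphi \hA_n \lambda_n) \Pi_{n - 1}$. Proposition \ref{prop:kernel} gives the claim. Taking $\varphi = g\pi_m$ proves the proposition for all smooth $f$ with compact support in the interior.

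Let $d = \min_v d_v$. Fix a smooth $\chi: [0, \infty] \to [0, 1]$ which vanishes on $[0, 1]$ and equals $1$ on $[2, \infty]$, and let
\[
\chi_\eps = \prod_v \chi\Big(\frac{z_v - z_{v^-}}{\eps}\Big)\, \chi\Big(\frac{z_{v^+} - z_v}{\eps}\Big).
\]
For $f \in \cD$, we have $|\hL(\chi_\eps f)| \leq C(1 + d^{-2})$, and $\hL(\chi_\eps f) \to \hL f$ pointwise in the interior. It thus suffices to show that $d^{-2}$ is $\mu$-integrable.

Let $x \in (y_i, y_{i + 1})$ be a root of (\ref{eq:roots}). Then $\sum_l \xi_l/(x - y_l) = 0$, so $\xi_i/(x - y_i) \leq (1 - \xi_i)/(y_{i + 1} - x)$. This says that $x - y_i \geq \xi_i (y_{i + 1} - y_i)$, and similarly $y_{i + 1} - x \geq \xi_{i + 1}(y_{i + 1} - y_i)$. Iterating over levels gives
\[
d \geq e \prod_{n = 2}^m \min_i \xi^n_i,
\]
where the $\xi^n$ are independent Dirichlet vectors and $e$ is the least distance from a particle of level $m$ to another one or to an endpoint. For large $\theta$, each of these independent factors has a finite moment of order $-2$. This proves the proposition for large $\theta$.

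Now fix $f$, $g$, $p$, and $q$, and drop the normalizing constant of $\mu$. The density then has the form $\rho_0 e^{\theta \Psi}$ with $\rho_0$ and $\Psi$ independent of $\theta$, and it is integrable for every $\theta > 0$. Hence its integral against a bounded function is holomorphic in $\operatorname{Re} \theta > 0$. Both $(\hL f) g$ and $f \hA_m g$ are affine in $\theta$ with bounded coefficients. So both sides of the identity are holomorphic in this half-plane, and they agree for all $\theta > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs}}

We first show that
\begin{equation} \label{eq:dual}
\int g\, P_t f\, d\mu = \int (e^{t\hA_m} g)\, f\, d\mu
\end{equation}
for all $g \in \cP_m$, bounded measurable $f$, and $t \geq 0$. Consider the symmetric polynomials of degree at most $2N$, and let $g_0 = (1 + \sum y_i^2)^N$. Every $h$ in this finite-dimensional space satisfies $|h| \leq C\|h\| g_0$. So there is $t_0 > 0$ such that $e^{t\hA_m} g > 0$ for all $t \leq t_0$ and all $g$ near $g_0$.

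For such $g$, put $\nu_t = (e^{t\hA_m} g)\, \mu / \pi_m(g)$ for $t \leq t_0$, and $\nu_t = \nu_{t_0} P_{t - t_0}$ for $t > t_0$. These are probability measures, and they satisfy the forward equation by Proposition \ref{prop:forward} and Lemma \ref{lem:mp}(b). Apply Theorem \ref{thm:super}, and then Lemma \ref{lem:mp}(c) on $[0, t_0]$. We obtain a solution with marginals $\nu_t$, so $\nu_t = \nu_0 P_t$ by uniqueness. This is (\ref{eq:dual}) for $t \leq t_0$ and $g$ near $g_0$. Linearity and the semigroup property remove both restrictions.

Define $Q_t \varphi = \Lambda P_t \varphi$ for functions $\varphi$ of the top level. For bounded continuous $f$, the right side of (\ref{eq:dual}) depends on $f$ only through $\Lambda f$. Comparing $f$ with the function $z \mapsto (\Lambda f)(z^m)$ and using the density of $\cP_m$, we get
\[
\Lambda P_t f = Q_t \Lambda f
\]
$\pi_m$-almost everywhere. Both sides are continuous and $\pi_m$ has full support, so this holds everywhere. The criterion of Rogers-Pitman \cite[Theorem 2]{RP} now shows that, from a Gibbs initial law, $Z^m$ is Markov with semigroup $Q_t$ and (b) holds.

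By (\ref{eq:dual}) with $g = 1$, the measure $\mu$ is invariant, so $Q_t$ is a contraction of $L^2(\pi_m)$. Then (\ref{eq:dual}) and the symmetry of $\hA_m$ give $Q_t h = e^{t\hA_m} h$ almost everywhere for $h \in \cP_m$. The function $Q_t h^2$ is lower semicontinuous, so it is at most $e^{t\hA_m} h^2$ everywhere. By uniform integrability $Q_t h$ is continuous, and therefore $Q_t h = e^{t\hA_m} h$ everywhere. This proves (a) for $n = m$. For $n < m$, the first $n$ levels form a solution of the $n$-level system with Gibbs initial law, so the same result applies.

The invariance of $\mu$ is (c) in the Jacobi case. In the other two cases, it says that if the original process $Z$ starts from $\mu$, then $(1 + t)^{-c} Z(t)$ has law $\mu$. The process $\eps^c Z(t/\eps)$ is again a solution. Its initial value tends to $0$ as $\eps \to 0$, and its law at time $t$ is $\mu$ dilated by $(\eps + t)^c$. The Feller property gives (c). \qed

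\section{Existence of solutions} \label{sec:exist}

In this section, we construct solutions of (\ref{eq:sde}) and of the scale invariant systems which describe it locally. We also show that limits of solutions are solutions.

\subsection{A change of coordinates and the cluster systems} \label{sec:coords}

Write each entry as $\phi(u)$, where $\phi(u) = u$, $u^2$, or $\sin^2 u$ in the three cases. The interval $I$ becomes $\RR$, $[0, \infty)$, or $[0, \pi/2]$. From now on we work in these coordinates and keep the letters $z$, $Z$, $b_v$, and $d_v$. By It\^o's formula, the equation for a particle $v$ on level $n$ becomes $dZ_v = dB_v + b_v(Z)\, dt$, where
\begin{equation} \label{eq:drift}
b_v(z) = h_n(z_v) + (\theta - 1)\Big(\sum_{w \text{ on level } n - 1} k(z_v, z_w) - \sum_{w \neq v \text{ on level } n} k(z_v, z_w)\Big), \qquad k(u, x) = \frac{\phi'(u)}{\phi(u) - \phi(x)}.
\end{equation}
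With $\delta_n = \beta(p - n + 1)$ and $\delta_n' = \beta(q - n + 1)$, the coefficients are as follows.
\[
\begin{array}{l|c|c}
 & h_n(u) & k(u, x) \\ \hline
\text{Hermite} & 0 & (u - x)^{-1} \\
\text{Laguerre} & (\delta_n - 1)/(2u) & (u - x)^{-1} + (u + x)^{-1} \\
\text{Jacobi} & \frac12(\delta_n - 1) \cot u - \frac12(\delta_n' - 1) \tan u & \cot(u - x) + \cot(u + x)
\end{array}
\]
The function $k(u, x)$ has the sign of $u - x$ and increases in $x$ on each side of $u$. Condition (S1) is now a pathwise relation between $Z$ and $B$.

To each cluster $\cC$ of a point of $\GT_m$ we attach a \textit{cluster system}, whose particles are the members of $\cC$.
\begin{itemize}
\item For a bulk cluster, the particles move in $\RR$, and barriers outside $\cC$ are replaced by $\pm\infty$. The drift is (\ref{eq:drift}) with the Hermite coefficients and with sums restricted to $\cC$.
\item For a wall cluster at $0$, the particles move in $[0, \infty)$, and upper barriers outside $\cC$ are replaced by $+\infty$. The drift is (\ref{eq:drift}) with the Laguerre coefficients and with sums restricted to $\cC$ and the frozen entries.
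\item For a wall cluster at $\pi/2$, we first apply $u \mapsto \pi/2 - u$, which exchanges $\delta_n$ and $\delta_n'$.
\end{itemize}
The state space of a cluster system is a closed convex cone, and its drift is homogeneous of degree $-1$. If $\cC$ is a cluster of $z$ and $u$ lies in this cone, then the clusters of $u$ are clusters of $z + \eps u \in \GT_m$ for small $\eps$. So taking clusters of cluster systems produces no new systems.

A \textit{system} will mean either (\ref{eq:sde}) or a cluster system, with solutions as in Definition \ref{def:sol}. We write $K$ for its state space and $K_{<n}$ for the state space of its levels below $n$. Every entry which appears in $b_v$ is separated from $v$ by a barrier of $v$, so
\begin{equation} \label{eq:bounds}
|b_v| \leq C/d_v, \qquad |\nabla b_v| \leq C/d_v^2.
\end{equation}

\subsection{A priori estimates}

The first estimate is deterministic. Infinite barriers are ignored in it.

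\begin{lemma} \label{lem:modulus}
Let $Z$ be a continuous path in $K$. Suppose that the equation of $v$ holds on all time intervals on which $d_v(Z) > \rho$. Then, with oscillations taken over $[s, t]$,
\[
|Z_v(t) - Z_v(s)| \leq 2\rho + 3 \osc B_v + C(t - s)/\rho + \osc Z_{v^-} + \osc Z_{v^+}.
\]
\end{lemma}
\begin{proof}
Let $t_1$ and $t_2$ be the first and last times in $[s, t]$ at which $d_v \leq \rho$. On $(s, t_1)$ and $(t_2, t)$, or on all of $[s, t]$ if there are no such times, use the equation and (\ref{eq:bounds}). If $Z_v$ is within $\rho$ of the same barrier at $t_1$ and $t_2$, compare it with that barrier. Otherwise, let $t_3$ be the last time in $[t_1, t_2]$ at which it is within $\rho$ of the first barrier, and let $t_4 \geq t_3$ be the next time at which it is within $\rho$ of the second. Compare with the barriers on $[t_1, t_3]$ and $[t_4, t_2]$, and use the equation on $(t_3, t_4)$.
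\end{proof}

\begin{lemma} \label{lem:occupation}
Let $v$ be a particle on level $n$, let $R$ be its distance to one of its finite barriers, and let $G$ be a compact subset of the interior of $K_{<n}$. There is $\kappa \in [0, 1)$ such that the following holds for all small $\eta > 0$. Let $s \leq \tau \leq T$, where $s$ and $T$ are constants and $\tau$ is a stopping time. Suppose that during $(s, \tau)$:
\begin{itemize}
\item the levels below $n$ solve their equations and stay in $G$;
\item whenever $0 < R < \eta$, the particle $v$ obeys its equation with $b_v$ multiplied by a factor in $[0, 1]$;
\item the set $\{R = 0\}$ has Lebesgue measure zero.
\end{itemize}
Then $\EE \int_s^\tau 1_{R < \rho}\, dt \leq C\rho^{1 - \kappa}$ for $\rho < \eta/4$, where $C$ depends only on the system, $G$, $\eta$, and $T$.
\end{lemma}
\begin{proof}
On $G$, the particles of level $n - 1$ have bounded drift and are separated from each other and from the endpoints. We claim that for $0 < R < \eta$,
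\begin{equation} \label{eq:gap}
dR = dM + D\, dt, \qquad d\langle M \rangle = 2\varsigma\, dt, \qquad -\varsigma\kappa/R - C \leq D \leq C/R,
\end{equation}
where $M$ is a martingale and $\varsigma \in \{1/2, 1\}$. It suffices to consider a lower barrier.

If the barrier is the endpoint $0$, then $r_n = 0$, $\delta_n > 0$, and $b_v = (\delta_n - 1)/(2R) + O(1)$. We take $\varsigma = 1/2$ and $\kappa = (1 - \delta_n)_+$. If the barrier is a particle $w$, then
\[
b_v = (\theta - 1)\big(k(z_v, z_w) - k(z_v, z_{v'})\big) + O(1),
\]
where $v'$ is the left neighbor of $v$ on level $n$, and the term with $v'$ is absent if there is no such neighbor. Since $0 \leq k(z_v, z_{v'}) \leq k(z_v, z_w) = 1/R + O(1)$, we take $\varsigma = 1$ and $\kappa = (1 - \theta)_+$. The bounds survive multiplication of $b_v$ by a factor in $[0, 1]$. This proves (\ref{eq:gap}).

For $0 < \rho_0 < \rho$, define $\varphi$ by $\varphi(0) = 0$ and
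\[
\varphi'(x) = x^\kappa \big((x \wedge \rho)^{1 - \kappa} - \rho_0^{1 - \kappa}\big)_+.
\]
Then $\varphi'' - \kappa\varphi'/x = (1 - \kappa) 1_{(\rho_0, \rho)}$. Both $\varphi$ and $\varphi'$ are $O(\rho^{1 - \kappa})$ on $[0, \eta]$, and so is $\varphi''$ on $[\eta/4, \eta]$. Let $F$ be $\varphi$ times a fixed smooth cutoff which equals $1$ on $[0, \eta/4]$ and vanishes beyond $\eta/2$. Since $F$ is supported in $(0, \eta)$, It\^o's formula applies to $F(R)$. By (\ref{eq:gap}), the drift of $F(R)$ is at least
\[
\varsigma(1 - \kappa) 1_{\rho_0 < R < \rho} - C\rho^{1 - \kappa}.
\]
Take expectations, let $\rho_0 \to 0$, and use that $\{R = 0\}$ is null.
\end{proof}

\begin{prop} \label{prop:compact}
Let $(Z_N, B_N)$ be solutions of a system with $Z_N(0) \to z$. Then their laws are tight, and every limit point is a solution started at $z$.
\end{prop}
\begin{proof}
Tightness follows from Lemma \ref{lem:modulus} by induction on the level. Pass to an almost surely convergent subsequence on a new probability space. The limit $B$ is a Brownian motion in the filtration of the limit $(Z, B)$. Condition (S1) passes to the limit because $b_v$ is continuous on $\{d_v > 0\}$.

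We prove (S2) by induction on the level. Let $X$ denote the levels of $Z$ below $n$, and let $v$, $R$, and $G$ be as in Lemma \ref{lem:occupation}. That lemma and Fatou's lemma give
\[
\EE\Big[\int_s^t 1_{R < \rho}\, dt';\ X([s, t]) \subset \operatorname{int} G\Big] \leq C\rho^{1 - \kappa}.
\]
So $\{R = 0\} \cap [s, t]$ is null on this event. Countably many choices of $s$, $t$, and $G$ cover all times at which $X$ is in the interior of $K_{<n}$. By the inductive hypothesis, these are almost all times.
\end{proof}

\subsection{Adding a level} \label{sec:add}

We use the Skorokhod map in a time-dependent interval \cite[Theorem 2.6]{BKR}. Let $l \leq r$ and $\psi$ be continuous paths with $\psi(0) \in [l(0), r(0)]$, where $l \equiv -\infty$ and $r \equiv \infty$ are allowed. There is a unique continuous $\Phi$ with $\Phi(0) = 0$ such that $\psi + \Phi \in [l, r]$, the path $\Phi$ is nondecreasing on intervals where $\psi + \Phi < r$, and $\Phi$ is nonincreasing on intervals where $\psi + \Phi > l$. The explicit formula in \cite{BKR} shows that $\psi \mapsto \Phi$ is nonanticipating and $1$-Lipschitz in the uniform norm.

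Let $X$ be a solution for the levels below $n$, on a space which also carries the Brownian motions for level $n$. Let $y$ be an initial position of level $n$ compatible with $X(0)$. Choose continuous adapted \textit{floors} $O_v$ with $X_{v^-} \leq O_v \leq X_{v^+}$ and $O_v(0) \leq y_v$.

With $\chi$ as in the proof of Proposition \ref{prop:forward}, put $b_v^\eps = \chi(d_v/\eps)\, b_v$. This is bounded and Lipschitz by (\ref{eq:bounds}). Picard iteration gives a unique adapted solution of
\begin{equation} \label{eq:approx}
Y^\eps_v(t) = y_v + B_v(t) + \int_0^t b_v^\eps(X, Y^\eps)\, ds + \Phi_v^\eps(t), \qquad v \text{ on level } n,
\end{equation}
where $\Phi^\eps_v$ is the Skorokhod term for the interval $[O_v, X_{v^+}]$.

\begin{prop} \label{prop:exist}
Take $O_v = X_{v^-}$. Then $(X, Y^\eps, B)$ is tight as $\eps \to 0$, and every limit point is a solution for the levels up to $n$. Consequently, every system has a solution from every point.
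\end{prop}
\begin{proof}
The exact equation for $v$ holds wherever $d_v > 2\eps$, so Lemma \ref{lem:modulus} applies for $\rho \geq 2\eps$. While $X$ stays in $G$ and $R < \eta$, only one barrier can be touched, so $\Phi_v^\eps$ is monotone. There $R$ is a semimartingale with quadratic variation $2\varsigma\, dt$, and it spends zero time at $0$ by the occupation time formula. Hence Lemma \ref{lem:occupation} applies uniformly in $\eps$. We conclude as in Proposition \ref{prop:compact}, and the last claim follows by induction on $n$.
\end{proof}

\section{Uniqueness in law} \label{sec:unique}

In this section, we prove uniqueness in law for the cluster systems and deduce it for (\ref{eq:sde}). We say that a system \textit{has uniqueness} if the law of a solution, in any filtration, is determined by its starting point.

We use three standard facts. First, the regular conditional law of a solution after a stopping time is that of a solution. Second, Proposition \ref{prop:compact} gives a Borel family of solutions indexed by the starting point \cite[Section 12.1]{SV}, so a solution defined up to a stopping time can be continued for all time. Third, the law of $Z$ determines that of $(Z, B)$. Indeed, by (S1) the increments of $B$ on each excursion into the interior are functions of $Z$. By (S2), their sums over the excursions from $\{\min_v d_v \geq 2\eps\}$ to $\{\min_v d_v \leq \eps\}$ converge in probability to $B$ as $\eps \to 0$.

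\subsection{Products and localization}

\begin{lemma} \label{lem:product}
Consider finitely many systems which have uniqueness. Let $Z_1, \ldots, Z_N$ be solutions of them in a common filtration, with deterministic starting points, driven by disjoint blocks $B_1, \ldots, B_N$ of one standard Brownian motion. Then $Z_1, \ldots, Z_N$ are independent.
\end{lemma}
\begin{proof}
By induction, the law of $Z' = (Z_2, \ldots, Z_N)$ is determined. Let $F$ be a bounded positive functional of $Z'$ with mean $1$. Let $\varphi$ be a bounded progressive process which vanishes after a fixed time. Changing the measure by the stochastic exponential of $\eps \int \varphi \cdot dB_1$ leaves $Z'$ a solution, so it does not change the mean of $F$. Differentiating at $\eps = 0$ gives $\EE[F \int \varphi \cdot dB_1] = 0$.

Hence $B_1$ is a martingale under $F\, d\PP$, and so it is a Brownian motion. Thus $Z_1$ is a solution under $F\, d\PP$ and has the same law as under $\PP$. This is the claimed independence.
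\end{proof}

\begin{lemma} \label{lem:local}
Let $U$ be a relatively open subset of the state space of a system. Suppose that the cluster systems of all points of $U$ have uniqueness. Then the law of a solution stopped on leaving $U$ is determined by its starting point.
\end{lemma}
\begin{proof}
Fix $z \in U$. In a small neighborhood of $z$, a particle can touch only the barriers that it touches at $z$. Moreover, the difference $e_v$ between its drift and its drift in its cluster system is bounded there. Indeed, entries outside its cluster which appear in (\ref{eq:drift}) stay at a positive distance, apart from the frozen entries retained in a wall cluster system. The remaining coefficients differ from their Hermite or Laguerre counterparts by bounded functions.

Stop a solution when it leaves this neighborhood or at a fixed time, and remove the drift $e$ by Girsanov's theorem. After the stopping time, continue each cluster as a solution of its cluster system. By Lemma \ref{lem:product}, the law of the resulting process and its Brownian motion is determined. The Girsanov density is a functional of this pair, so the law of the original stopped solution is determined as well.

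Each compact subset of $U$ is covered by finitely many such neighborhoods. Conditioning at successive exit times, as in \cite[Section 6.6]{SV}, completes the proof.
\end{proof}

\subsection{The vertex of a cluster system}

A bulk cluster with one particle is a Brownian motion. For any other cluster system, put $W = Z$ in the wall case, and put $W = (Z_v - Z_o)_{v \neq o}$ in the bulk case, where $o$ is the root. Then $W$ takes values in a closed convex cone $\hK$ with $0$ on its boundary. In the interior of $\hK$, it is a diffusion with smooth drift and constant nondegenerate covariance. Solutions are preserved by Brownian scaling, and in the bulk case also by translation. Let $T_\rho$ be the first time at which $|W| = \rho$.

\begin{prop} \label{prop:vertex}
Suppose that the law of $W$ stopped at $T_0$ is determined by $W(0)$. Then the cluster system has uniqueness.
\end{prop}
\begin{proof}
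We will use the following observation twice. By (S2), $W$ visits the interior of $\hK$ at arbitrarily small times. From there, by Girsanov's theorem, it stays close to any given smooth path in the interior with positive probability.

\smallskip
\noindent \textbf{Step 1: A compact positive operator.} Let $\Gamma = \{w \in \hK : |w| = 1\}$. For bounded measurable $\varphi$ on $\Gamma$ and $0 < |w| < 2$, define
\[
F_\varphi(w) = \EE_w\big[\varphi(W(T_2)/2);\ T_2 < T_0\big], \qquad H\varphi = F_\varphi|_\Gamma.
\]
By the hypothesis, $F_\varphi$ does not depend on the choice of solution, and $F_\varphi(W)$ is a martingale up to exit from any smaller annulus. In particular, $F_\varphi$ is harmonic in the interior of $\hK$. By interior elliptic estimates, the functions $F_\varphi$ with $|\varphi| \leq 1$ are locally equicontinuous there.

We claim that they are equicontinuous on $\Gamma$. Let $w_N \to w$ in $\Gamma$ and $|\varphi_N| \leq 1$. By Proposition \ref{prop:compact}, after passing to a subsequence, we may assume that solutions $W_N$ from $w_N$ converge almost surely to a solution $W$ from $w$. For almost every $t$, the point $W(t)$ is almost surely interior. Apply the martingale property to $W_N$ and $W$ at such a time, stopped on leaving $\{1/2 < |\cdot| < 3/2\}$. This gives
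\[
\limsup_N |F_{\varphi_N}(w_N) - F_{\varphi_N}(w)| \leq 2\, \PP\big(W \text{ leaves } \{2/3 < |\cdot| < 4/3\} \text{ by time } t\big).
\]
Letting $t \to 0$ proves the claim.

So $H$ maps bounded measurable functions to continuous ones and is compact on $C(\Gamma)$. By the opening observation, $H\varphi > 0$ on all of $\Gamma$ whenever $\varphi \in C(\Gamma)$ is nonnegative and nonzero. The Krein-Rutman theorem \cite{KR} says that the spectral radius $\varrho$ of such an operator is a positive, algebraically simple eigenvalue with an eigenfunction $\psi > 0$, and that the rest of the spectrum lies in a smaller disk. Hence there is a nonzero positive measure $\varpi$ on $\Gamma$ such that, for bounded measurable $\varphi$,
\begin{equation} \label{eq:kr}
\varrho^{-N} H^N \varphi \to \varpi(\varphi)\, \psi \quad \text{uniformly on } \Gamma.
\end{equation}

\smallskip
\noindent \textbf{Step 2: Exit times.} There is $c_0 > 0$ such that $\PP(T_1 \leq 1) \geq c_0$ for all solutions with $|W(0)| < 1$. Otherwise, Proposition \ref{prop:compact} would produce a solution with $|W| \leq 1$ on $[0, 1]$ almost surely, contradicting the opening observation. Conditioning at integer times gives $\EE T_1 \leq 1/c_0$ for all such solutions.

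\smallskip
\noindent \textbf{Step 3: The Green measure.} Consider any solution with $W(0) = 0$. Let $f$ be bounded and vanish on $\{|w| < 2^{-j}\}$, where $j \geq 1$. For $w \in \Gamma$, put
\[
g(w) = \EE_{2^{-j} w} \int_0^{T_0 \wedge T_1} f(W)\, dt.
\]
This bounded function does not depend on the solution. Fix $N > j$. Let $\tau_1 = T_{2^{-N}}$, and let $\tau_{l + 1}$ be the first time at which $|W| = 2^{-N}$ after the first return to $0$ following $\tau_l$. Define a measure on $\Gamma$ by
\[
\nu_N = \sum_l \PP\big(2^N W(\tau_l) \in \cdot\,,\ \tau_l < T_1\big).
\]
Exactly one of the excursions beginning before $T_1$ reaches the unit sphere. Conditioning at the times $\tau_l$ and scaling therefore give
\[
1 = \nu_N(H^N 1), \qquad \EE \int_0^{T_1} f(W)\, dt = \nu_N(H^{N - j} g).
\]
Divide the second identity by the first and let $N \to \infty$. By (\ref{eq:kr}),
\[
\EE \int_0^{T_1} f(W)\, dt = \varrho^{-j} \varpi(g)/\varpi(1),
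\]
which does not depend on the solution. By (S2), no time is spent at $0$, so this expectation is determined for every bounded $f$. Splitting at $T_0$, we conclude that
\[
\cG f(w) = \EE_w \int_0^{T_1} f(W)\, dt
\]
is determined for all $|w| < 1$. By Step 2, $\|\cG\| \leq 1/c_0$.

\smallskip
\noindent \textbf{Step 4: The law of $W$.} For a solution from $w$, let $S_\alpha f = \EE \int_0^{T_1} e^{-\alpha t} f(W)\, dt$. Conditioning at time $t$ and using Step 3 gives $S_\alpha f = \cG f(w) - \alpha S_\alpha \cG f$. So for $0 < \alpha < c_0$,
\[
S_\alpha f = \sum_{l \geq 0} (-\alpha)^l \cG^{l + 1} f(w).
\]
Uniqueness of Laplace transforms and right continuity determine $\EE[f(W(t)); t < T_1]$ for continuous $f$. By scaling, the same holds with $T_\rho$ in place of $T_1$. Letting $\rho \to \infty$ determines the law of $W(t)$ from every starting point, and conditioning then determines the law of $W$. This finishes the wall case.

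\smallskip
\noindent \textbf{Step 5: The root.} In the bulk case, $Z_o = Z_o(0) + B_o$, so we need the joint law of $W$ and $B$. The differences $B_v - B_o$ are recovered from $W$ as at the start of this section. Let $\bar B = \sum_v B_v$, and let $\varphi$ be a deterministic bounded function with compact support.

Change the measure by the stochastic exponential of $\int \varphi\, d\bar B$. Subtracting $\int \varphi\, dt$ from every particle then gives a solution with the same $W$. By Step 4, the law of $W$ is unchanged. These exponentials span a dense subspace of the square integrable functionals of $\bar B$, so $W$ is independent of $\bar B$. This determines the law of $(W, B)$, and hence that of $Z$.
\end{proof}

\subsection{Proof of uniqueness in law and the Feller property}

We first treat bulk cluster systems, by induction on the number of particles. At a point with $W \neq 0$, all clusters are smaller bulk clusters. Lemma \ref{lem:local} with $U = \{W \neq 0\}$ therefore verifies the hypothesis of Proposition \ref{prop:vertex}.

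We next treat wall cluster systems by a second induction. At a nonzero point, every cluster is a bulk cluster or a smaller wall cluster, so the same argument applies. Thus all cluster systems have uniqueness. Lemma \ref{lem:local} with $U = \GT_m$ gives uniqueness for (\ref{eq:sde}).

Uniqueness and conditioning give the strong Markov property. By Proposition \ref{prop:compact}, the law of the solution is weakly continuous in the starting point. Lemma \ref{lem:modulus} bounds $Z(t) - Z(0)$ in terms of $B$, uniformly in the starting point. Hence the semigroup preserves $C_0(\GT_m)$ and is strongly continuous. \qed

\section{Pathwise uniqueness} \label{sec:path}

In this section, we complete the proof of Theorem \ref{thm:wp}, still in the coordinates of Section \ref{sec:coords}. By the Yamada-Watanabe theorem in the general form of \cite{Kur}, existence and pathwise uniqueness imply that the solution is strong.

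Consider two solutions with the same starting point, filtration, and Brownian motion. By induction, we may assume that their levels below $n$ coincide, and we call these levels $X$. We must show that their $n$th levels $Y$ and $Y'$ agree.

\subsection{The case $\beta \leq 2$}

Since $\theta \leq 1$, the drift $b_v$ in (\ref{eq:drift}) is nondecreasing in the positions of the other particles on the level of $v$. Define $Y^\eps$ by (\ref{eq:approx}) with the floors
\[
O_v = \max\{Y_v, Y_v'\}.
\]
We will show that its limit points are solutions.

\begin{lemma} \label{lem:nopush}
The process $\Phi_v^\eps$ is constant on every interval on which $d_v(X, Y^\eps) > 2\eps$.
\end{lemma}
\begin{proof}
On such an interval, $b_v^\eps = b_v$ and the upper barrier is not touched. It suffices to work near a time at which $Y_v^\eps = O_v$. Any of $Y_v$, $Y_v'$ which equals $O_v$ at that time is away from its barriers. So $O_v - B_v$ is locally Lipschitz. At almost every nearby time, its derivative equals $b_v(X, U)$ for some $U \in \{Y, Y'\}$ with $U_v = O_v$ at that time.

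The difference $D = Y_v^\eps - O_v$ thus solves the Skorokhod problem on $[0, \infty)$ with Lipschitz input, and $\Phi_v^\eps$ is Lipschitz and nondecreasing. Its derivative vanishes on $\{D > 0\}$. Almost everywhere on $\{D = 0\}$ we have $\dot D = 0$, so
\[
\dot\Phi_v^\eps = b_v(X, U) - b_v(X, Y^\eps) \leq 0,
\]
because $U \leq Y^\eps$ coordinatewise and $U_v = Y_v^\eps$.
\end{proof}

By Lemmas \ref{lem:nopush} and \ref{lem:modulus}, the family $(X, Y, Y', Y^\eps, B)$ is tight as $\eps \to 0$. Let $(X, Y, Y', Y'', B)$ be a limit point. Then $(X, Y'')$ satisfies (S1), and $Y'' \geq \max\{Y, Y'\}$. In particular, $Y_v''$ spends zero time at its lower barrier.

For the upper barrier, consider a time interval on which $(X, Y)$ and $(X, Y')$ stay in a fixed compact subset of the interior. There $O_v \leq X_{v^+} - \eta$ for some $\eta > 0$, so the floor is inactive when $R = X_{v^+} - Y_v^\eps < \eta$. As in Proposition \ref{prop:exist}, Lemma \ref{lem:occupation} applies uniformly in $\eps$. Such intervals cover almost all times, so the argument of Proposition \ref{prop:compact} gives (S2).

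Thus $(X, Y'')$ is a solution. By uniqueness in law, $Y''$ has the same law as $Y$ and as $Y'$. It dominates both, so $Y = Y'' = Y'$ almost surely. This proves pathwise uniqueness under (i). \qed

\subsection{Concavity of the interaction}

Fix the entries of level $n - 1$ in the interior of their state space, and let $x_j$ be their images under $\phi$. Let $u_i$ be the entries of level $n$, and put $y_i = \phi(u_i)$. Then $b_v = h_n(u_v) + (\theta - 1) \partial_v V$, where
\[
V(u) = \sum_{i, j} \log |y_i - x_j| - \sum_{i < l} \log |y_i - y_l|
\]
and terms which involve no particle of level $n$ are omitted.

\begin{lemma} \label{lem:concave}
The function $V$ is concave on the open box of positions which strictly interlace with level $n - 1$.
\end{lemma}
\begin{proof}
By interlacing, there is a partial fraction expansion
\[
\frac{\prod_j (s - x_j)}{\prod_l (s - y_l)} = \sum_l \frac{\xi_l}{s - y_l}, \qquad \xi_l > 0,
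\]
in which the frozen entries of level $n$, if there are any, contribute a single pole at $0$. For a particle $i$, put
\[
g_i = \sum_j \frac{1}{y_i - x_j} - \sum_{l \neq i} \frac{1}{y_i - y_l}, \qquad g_i' = \frac{\partial g_i}{\partial y_i}.
\]
Multiply the expansion by $s - y_i$, and differentiate once and twice at $s = y_i$. This gives
\begin{equation} \label{eq:xi}
\sum_{l \neq i} \frac{\xi_l}{y_i - y_l} = \xi_i g_i, \qquad \sum_{l \neq i} \frac{\xi_l}{(y_i - y_l)^2} = -\frac{\xi_i}{2}\,(g_i^2 + g_i').
\end{equation}
In particular, $g_i' \leq 0$.

Let $\sigma = \sqrt{2a}$, and write $\sigma_i = \sigma(y_i)$ and $\sigma_i' = \sigma'(y_i)$. Then $\phi'(u_i) = \sigma_i$ and $\phi''(u_i) = \sigma_i \sigma_i'$, so the Hessian of $V$ has entries
\[
V_{ii} = \sigma_i^2 g_i' + \sigma_i \sigma_i' g_i, \qquad V_{il} = -\frac{\sigma_i \sigma_l}{(y_i - y_l)^2}.
\]
In all three cases $\sigma$ is concave, so $\sigma_l \leq \sigma_i - \sigma_i'(y_i - y_l)$. For a vector $e$, use $2|e_i e_l| \leq e_i^2 \xi_l/\xi_i + e_l^2 \xi_i/\xi_l$ and then (\ref{eq:xi}) to obtain
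\[
\sum_{i, l} V_{il} e_i e_l \leq \sum_i e_i^2 \Big(V_{ii} + \frac{\sigma_i}{\xi_i} \sum_{l \neq i} \frac{\sigma_l \xi_l}{(y_i - y_l)^2}\Big) \leq \frac12 \sum_i e_i^2 \sigma_i^2 (g_i' - g_i^2) \leq 0. \qedhere
\]
\end{proof}

\subsection{The case $\beta > 2$}

In (\ref{eq:drift}), pair each entry $w \neq v$ of level $n$ with its neighbor on level $n - 1$ on the side of $v$. By the monotonicity of $k$, pairs to the left of $v$ contribute nonnegative terms and pairs to the right contribute nonpositive terms. Hence
\begin{equation} \label{eq:onesided}
-\frac{C}{z_{v^+} - z_v} \leq b_v(z) - h_n(z_v) \leq \frac{C}{z_v - z_{v^-}}.
\end{equation}
Call a particle $v$ of level $n$ \textit{regular} on a compact time interval if, for each endpoint of $I$, either the corresponding parameter $\delta_n$ or $\delta_n'$ is at least $1$, or both $Y_v$ and $Y_v'$ avoid that endpoint. In that case, $h_n'$ is bounded above on the range of positions spanned by $Y_v$ and $Y_v'$.

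\begin{lemma} \label{lem:square}
Put $D_v = Y_v - Y_v'$ and $e_v = b_v(X, Y) - b_v(X, Y')$. If $v$ is regular on $[0, t]$, then
\[
D_v(t)^2 \leq 2\int_0^t D_v e_v\, ds.
\]
\end{lemma}
\begin{proof}
Consider first a solution $Z$ obtained as a limit in Proposition \ref{prop:exist}. Suppose that $Z_v$ avoids its lower barrier on $[t_1, t_2]$, and that $h_n$ is bounded above near the range of $Z_v$ on this interval. For small $\eps$, the term $\Phi_v^\eps$ is nonincreasing there. By (\ref{eq:onesided}), the drifts $b_v^\eps$ are uniformly bounded above, and by (S2) they converge at almost every time. Fatou's lemma gives
\begin{equation} \label{eq:sign}
Z_v(t_2) - Z_v(t_1) \leq B_v(t_2) - B_v(t_1) + \int_{t_1}^{t_2} b_v(Z)\, ds.
\end{equation}
The reverse inequality holds if $Z_v$ avoids its upper barrier and $h_n$ is bounded below near its range. These are almost sure properties of $(Z, B)$, so by uniqueness in law they hold for every solution.

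On a compact interval where $D_v > 0$, the particle $Y_v$ avoids its lower barrier and $Y_v'$ avoids its upper barrier. Regularity gives the required bounds on $h_n$. By (\ref{eq:sign}) and its reverse, $D_v - \int e_v\, ds$ is nonincreasing there, so the increment of $D_v^2$ is at most $2\int D_v e_v\, ds$. The same holds where $D_v < 0$. Finally, $D_v e_v$ is bounded above on $[0, t]$ by (\ref{eq:onesided}) and regularity. We may therefore sum over the excursions of $D_v$ away from $0$.
\end{proof}

Suppose that all particles of level $n$ are regular on $[0, t]$. Lemma \ref{lem:concave} gives $\sum_v D_v e_v \leq C \sum_v D_v^2$ at almost every time, with a constant that may depend on the paths. By Lemma \ref{lem:square} and Gronwall's inequality, $Y = Y'$ on $[0, t]$. This proves pathwise uniqueness in the Hermite case, and also under (ii), where all $\delta_n$ and $\delta_n'$ are at least $1$.

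Now assume (iii). We claim that if $n < m$ or $r_m > 0$, then no particle of level $n$ reaches an endpoint. We induct on $n$. If $r_n > 0$, all particles of level $n$ lie above the first particle of level $p$. Otherwise $\delta_n \geq \beta > 2$, and level $n - 1$ stays away from $0$ on bounded time intervals. Near $0$, the first particle of level $n$ is then a Bessel process of dimension $\delta_n$ with an additional bounded drift, so it does not reach $0$. The endpoint $\pi/2$ is symmetric. All these levels are therefore regular, and only the case $n = m$, $r_m = 0$ remains.

In that case, condition at the time $\inf\{t : Y(t) \neq Y'(t)\}$, on the event that it is finite. It suffices to show that two solutions agree for a positive time when they start from a common point $z$ whose level $m - 1$ avoids the endpoints. Let $E$ be the set of particles of level $m$ which are at an endpoint in $z$. Stop both solutions when either leaves a small neighborhood of $z$. For $v \in E$, put $y_v = \phi(Y_v)$ and $y_v' = \phi(Y_v')$, and define
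\[
N_1 = \sum_{v \in E} |y_v - y_v'|, \qquad N_2 = \Big(\sum_{v \notin E} D_v^2\Big)^{1/2}.
\]

The particles outside $E$ are regular, and their drifts are Lipschitz functions of $(y_v)_{v \in E}$. Apply Lemma \ref{lem:concave} with the coordinates in $E$ held fixed, and then Lemma \ref{lem:square}. We get $N_2(t)^2 \leq C \int_0^t N_2 (N_1 + N_2)\, ds$, and hence
\[
N_2(t) \leq C \int_0^t (N_1 + N_2)\, ds.
\]

For $v \in E$, the drift in the original coordinates is smooth in our neighborhood. Moreover, $y_v$ satisfies (\ref{eq:sde}) at all times, including those at which it touches the endpoint. To see this at the endpoint $0$, apply It\^o's formula to $\psi_\eps(y_v)$, where $\psi_\eps$ is as in Lemma \ref{lem:mp} with $|\psi_\eps'| \leq C$ and $|\psi_\eps''| \leq C/\eps$. The term $a \psi_\eps''$ is bounded and tends to $0$ at positive arguments, so (S2) allows us to let $\eps \to 0$. The same applies to $y_v'$ and to the other endpoint.

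Since $\sqrt{2a}$ is $1/2$-H\"older, the local time of $y_v - y_v'$ at $0$ vanishes \cite[Section IX.3]{RY}. Tanaka's formula gives
\[
\EE N_1(t) \leq C \int_0^t \EE(N_1 + N_2)\, ds.
\]
Gronwall's inequality now shows that $N_1 = N_2 = 0$. This proves pathwise uniqueness under (iii) and completes the proof of Theorem \ref{thm:wp}. \qed

\end{document}
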